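\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Criterion for High-Level Unitarity of Bespoke Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which bespoke four-point amplitudes have only finitely many negative partial wave coefficients, for spectral curves of any degree, any external mass and any dimension $D\geq4$. Curves with asymptotically non-linear Regge trajectories have a ghost at every sufficiently high level. For asymptotically linear curves outside an explicit set of measure zero, we prove that all spins at all sufficiently high levels are positive if and only if three conditions hold. They are an inequality on the mass at complex spin, the dominance of the forward trajectory over the backward one, and a bound on $D$ fixed by the rightmost pole of the spectral function. We solve these conditions in closed form for the quadratic post-Regge model. Finally, for massless external states and bounded intercept, we show that the unitary models of each degree form a bounded set, which proves a conjectured two-sided bound on the post-Regge coefficient $\kappa_2$.
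\end{abstract}

\section{Introduction}

Dual resonance models grew out of the attempt to fix scattering amplitudes by consistency conditions alone, and the Veneziano amplitude \cite{Ven} was the first solution. How far this solution can be deformed is an old question \cite{Coon} that has lately been taken up again \cite{CRs,HZ,EFT}. Among the most flexible deformations are the bespoke amplitudes of Cheung and Remmen \cite{CR},
\begin{equation}
A(s,t)=\sum_{\alpha,\beta}A_\sigma\big(\nu_\alpha(s),\nu_\beta(t)\big),\qquad
A_\sigma(s,t)=(-1)^\sigma\frac{\Gamma(-s)\Gamma(-t)}{\Gamma(\sigma-s-t)} .
\end{equation}
Here the $\nu_\beta(t)$ are the roots of $P(\nu)-tQ(\nu)$, where $P$ and $Q$ are real, monic, coprime polynomials with degrees $h=|P|>|Q|$. The squared masses are the values of $\mu=P/Q$ at the integers. The choice $\sigma=0$ is that of \cite{CR}, and $\sigma=1$ is the type I version introduced in \cite{BSVW}. (The bosonic amplitude of \cite{BSVW} is, up to sign, the case $\sigma=0$ with $\nu$ shifted by one unit.)

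Unitarity requires each residue to have non-negative partial wave coefficients, and we call a negative coefficient a ghost. Direct proofs of positivity are difficult even for the string \cite{AEHM,Mans,CY}. For bespoke amplitudes, Cheung and Remmen tested low levels numerically and left open the problem of finding necessary or sufficient conditions. Bhardwaj, Spradlin, Volovich and Weng \cite{BSVW} then studied large levels at fixed spin. They excluded $|P|>|Q|+1$ by an asymptotic argument, one step of which was checked numerically. For the post-Regge spectrum
\begin{equation}\label{post}
\mu(\nu)=\nu+\delta+\kappa_1+\frac{\kappa_2}{\nu+\delta}+\dots+\frac{\kappa_h}{(\nu+\delta)^{h-1}}
\end{equation}
they argued that $\delta+\kappa_1\leq0$ in the massless type I case. Their analysis gives no sufficient condition and no bound on the higher coefficients, although their numerics suggested a two-sided bound on $\kappa_2$.

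Further necessary conditions are known in more general settings. Asymptotic linearity was argued for in \cite{CKSZ}. For massless scattering in four dimensions, the mass on the leading trajectory was recently shown to be concave in the spin \cite{BR,BCGM}, with $m_J^2=O(J^{1.25})$ \cite{BR}. Under extra analyticity assumptions, \cite{BCGM} also derived Nevanlinna--Pick inequalities, which correspond to the non-strict form of the inequality \eqref{ridge} below. Higher-point positivity excludes the multi-particle extension of the $h=2$ models \cite{CRm}. None of these results tells us when the partial waves are in fact positive.

In this paper we give a condition that is both necessary and sufficient for a generic bespoke amplitude to have finitely many ghosts (Theorems \ref{nonlin} and \ref{main}). The main task is to control the sign of every spin $0\leq j\leq n$ at large level $n$. We use saddle points at positive $t$, which appeared in impact parameter space in \cite{CKSZ,VYO} and, for the Veneziano amplitude at fixed $j/n$, in \cite{GT}. The form of the criterion is modeled on De Angelis' theorem on polynomials whose large powers have positive coefficients \cite{DA}.

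Section \ref{sec:res} collects the properties of the residues that we need. Section \ref{sec:unit} states and proves the criterion, with the large-spin estimates deferred to Appendix \ref{app}. Section \ref{sec:post} applies it to the post-Regge models, and section \ref{sec:disc} lists what remains open.

\section{Residues of bespoke amplitudes}\label{sec:res}

Throughout, $L=\log n$, the letters $C$ and $c$ denote positive constants independent of $n$ and $j$, and $f\asymp g$ means $cg\leq f\leq Cg$.

\subsection{Partial waves}

The level $n$ pole lies at $s=\mu(n+\sigma)$. (For $\sigma=1$ we omit the pole coming from $\nu=0$, as in \cite{BSVW}.) The coefficient of $1/(\mu(n+\sigma)-s)$ is $\mu'(n+\sigma)(n+1)^{-\sigma}r_n(t)$, where
\begin{equation}
r_n(t)=\sum_\beta g_n(\nu_\beta(t)),\qquad g_n(\nu)=\frac1{n!}\prod_{k=1}^n(\nu+k)=(-1)^ng_n(-n-1-\nu).
\end{equation}
As a symmetric function of the roots, $r_n$ is a polynomial in $t$ of degree at most $n$. We treat the external mass $m$ as a free parameter and write
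\begin{equation}
S=\mu(n+\sigma)-4m^2,\qquad t=\frac S2(x-1),\qquad u=-S-t .
\end{equation}
It is convenient to set $x=\cosh z$ with $z=\xi+i\theta$ and $\xi\geq0$, so that $t=t(z)=S\sinh^2(z/2)$. The curves of constant $\xi$ are ellipses around the physical region $-S\leq t\leq0$.

Let $G_j$ be the Gegenbauer polynomials in $D\geq4$ dimensions, normalized by $G_j(1)=1$, and define
\begin{equation}\label{B}
B_{n,j}=\int_{-1}^1dx\,(1-x^2)^{\omega-1}G_j(x)\,r_n(t),\qquad \omega=\frac{D-2}{2}.
\end{equation}
At large $n$ both $S$ and $\mu'(n+\sigma)$ are positive, so a ghost is a negative $B_{n,j}$. There are finitely many ghosts exactly when all sufficiently high levels are ghost-free.

The function $G_j(\cosh z)$ is a non-negative combination of the $\cosh kz$ with $0\leq k\leq j$ \cite{Szego}. A ghost-free level therefore obeys
\begin{equation}\label{basic}
|r_n(t(\xi+i\theta))|\leq r_n(t(\xi))\leq e^{\xi\deg r_n}\,r_n(0).
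\end{equation}

\subsection{High level asymptotics}

Let $J(t)=\max_\beta\Re\nu_\beta(t)$, which is continuous on $\mathbb C$. By Stirling's formula,
\begin{equation}\label{stir}
g_n(\nu)=n^\nu\left[\frac1{\Gamma(1+\nu)}+O(1/n)\right]
\end{equation}
uniformly on compact sets. Hence $|r_n(t)|\leq Cn^{J(t)}$ on compact sets, and at fixed $t$
\begin{equation}\label{Theta}
n^{-J(t)}r_n(t)=\Theta_t(L)+o(1),\qquad
\Theta_t(L)=\sum_{\Re\nu_\beta=J(t)}\frac{e^{iL\Im\nu_\beta}}{\Gamma(1+\nu_\beta)} .
\end{equation}
Outside the countable set $\mathcal E=\{\mu(-1),\mu(-2),\dots\}$, the sum $\Theta_t$ is not identically zero.

We need two facts about a finite sum $\Theta(L)=\sum_fa_fe^{ifL}$ with distinct real frequencies $f$.
\begin{itemize}
\item[(F1)] $\limsup_n|\Theta(\log n)|\geq|a_f|$ for every $f$.
\item[(F2)] If $\Theta$ is real and $\liminf_n\Theta(\log n)\geq0$, then $|a_f|\leq a_0$ for every $f$.
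\end{itemize}
Both hold because $a_f$ is the mean of $\Theta e^{-ifL}$ over large $L$, the function $\Theta$ is uniformly continuous, and the spacing of the points $\log n$ tends to zero.

Now suppose $|P|=|Q|+1\geq2$, and write $\mu(\nu)=\nu+\gamma+O(1/\nu)$. At large $t$ one root is $\nu_0(t)=t-\gamma+O(1/t)$, and the others approach the poles $q_i$ of $\mu$. Let $q=\max_i\Re q_i$. For $|t|$ larger than some $T_0$ we split
\begin{equation}
r_n=V_n+H_n,\qquad V_n(t)=g_n(\nu_0(t)),\qquad H_n(t)=\sum_{k\geq0}H_{n,k}\,t^{-k}.
\end{equation}
The function $H_n$ is analytic at infinity. For any $\epsilon>0$ we can choose $T_0$ so that
\begin{equation}\label{Hbound}
|H_n(t)|\leq Cn^{q+\epsilon}\quad(|t|\geq T_0),\qquad |H_{n,k}|\leq Cn^{q+\epsilon}\,T_0^k .
\end{equation}
Write $H_n$ as the integral of $g_n\,d\log(P-tQ)/2\pi i$ around the $q_i$ and expand in $1/t$. If $q_i$ has order $\rho_i$, this gives
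\begin{equation}\label{H01}
H_{n,0}=\sum_i\rho_i\,g_n(q_i),\qquad H_{n,1}=\sum_i\operatorname*{Res}_{\nu=q_i}\mu(\nu)g_n'(\nu).
\end{equation}

The term $V_n$ has a backward peak. The reflection property of $g_n$ gives
\begin{equation}\label{back}
V_n=(-1)^ng_n\big(u+\alpha_u+O(n^{-1}+|t|^{-1})\big),\qquad \alpha_u=2\gamma+\sigma-1-4m^2 ,
\end{equation}
so the backward trajectory is linear with intercept $\alpha_u$. Between the two peaks $V_n$ is negligible, as we show in Appendix \ref{app:mid}:

\begin{lemma}\label{mid}
For all $p_1,K>0$ and all sufficiently large $T$, the following holds at large $n$. If $0\leq\xi\leq2p_1/\sqrt S$ and $|t|,|u|\geq T$, then $|V_n|\leq n^{-K}$.
\end{lemma}

\section{Unitarity at high levels}\label{sec:unit}

\subsection{Warm-up: asymptotically non-linear spectrum}

The inequality \eqref{basic} is already enough to prove the no-go result of \cite{BSVW}, and it does so level by level.

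\begin{theorem}\label{nonlin}
If $d=|P|-|Q|\geq2$, then every sufficiently high level contains a ghost, for any $D\geq4$ and any external mass.
\end{theorem}

\begin{proof}
The roots are $O(|t|^{1/d})$ at large $t$, so $\deg r_n\leq n/d$. Take $t=\mu(n)$, for which $x\to3$ and $e^\xi\to(1+\sqrt2)^2$. Since $r_n(0)$ is polynomially bounded, \eqref{basic} requires
\[
r_n(\mu(n))\leq(1+\sqrt2)^{2n/d+o(n)}
\]
at a ghost-free level. On the other hand, the root $\nu=n$ contributes $\binom{2n}{n}=4^{n+o(n)}$. The bounded roots contribute polynomially. The remaining roots are $n\zeta(1+o(1))$ with $\zeta^d=1$ and $\zeta\neq1$, and for these
\[
\limsup\frac1n\log|g_n|\leq1+\int_0^1dy\,\log|\zeta+y|<1+\int_0^1dy\,\log(1+y)=\log4 .
\]
Thus $r_n(\mu(n))=4^{n+o(n)}$, which violates the bound because $4>1+\sqrt2$.
\end{proof}

This proof does not use that $P$ and $Q$ are coprime.

\subsection{Asymptotically linear spectrum: the criterion}

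For the rest of this section $|P|=|Q|+1\geq2$. Let $\alpha_0$ be the largest real zero of $\mu$, if there is one. If the rightmost pole of $\mu$ is real, write $\mu\sim\kappa(\nu-q)^{-\rho}$ near it. Define
\begin{equation}\label{Dstar}
D_*=\begin{cases}
2+2(\alpha_0-q)&\text{if the rightmost poles are complex, or }\Gamma(1+q)<0,\\
4+2(\alpha_0-q)&\text{if the rightmost pole is real, }\Gamma(1+q)>0\text{ and }\kappa>0,\\
\infty&\text{if the rightmost pole is real, }\Gamma(1+q)>0\text{ and }\kappa<0.
\end{cases}
\end{equation}
With the principal square root, the three conditions are as follows.
\begin{itemize}
\item[(I)] The zero $\alpha_0$ exists, $\alpha_0>\max(-1,q)$, and
\begin{equation}\label{ridge}
\Re\sqrt{\mu(a+ib)}>\sqrt{\mu(a)}\qquad\text{for all }a\geq\alpha_0,\ b\neq0 .
\end{equation}
\item[(II)] $\inf_{a\geq\alpha_0}\,[a-\mu(a)]>\alpha_u$.
\item[(III)] $D<D_*$.
\end{itemize}

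We call the curve \emph{generic} if it has two properties. First, its rightmost poles are either one real pole, which is not a negative integer, or one conjugate pair. Second, if $\alpha_0$ exists and $\alpha_0\geq q$, then it is a simple zero and none of the equalities
\begin{equation}\label{border}
\alpha_0=-1,\qquad\alpha_0=q,\qquad\inf_{a\geq\alpha_0}[a-\mu(a)]=\alpha_u,\qquad D=D_*
\end{equation}
holds.

The non-generic curves have measure zero, both among all curves of degree $h$ and within the family \eqref{post}. Indeed, the first property fails only on a null set of pole positions. If we vary $\gamma$ with the rest of $\mu$ fixed, the second fails for only finitely many values. A multiple zero requires a critical value, a prescribed $\alpha_0$ determines $\gamma$, and the infimum in \eqref{border} decreases with $\gamma$ while $\alpha_u$ increases.

\begin{theorem}\label{main}
A generic asymptotically linear bespoke amplitude has finitely many ghosts if and only if \textup{(I)}, \textup{(II)} and \textup{(III)} hold. In that case $B_{n,j}>0$ for all $0\leq j\leq n$ once $n$ is large enough.
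\end{theorem}

The conditions have simple meanings. Condition (I) makes the forward peak positive at every impact parameter. Condition (II) makes it larger than the backward peak, which enters with the sign $(-1)^{n+j}$. Condition (III) controls the contribution of the bounded roots to low spins.

\subsection{Necessary conditions}

We first note that \eqref{ridge} forces strict concavity of the mass.

\begin{lemma}\label{conc}
Suppose that $\mu$ is finite and positive on $(\alpha_0,\infty)$ and obeys the non-strict form of \eqref{ridge}. Then $M=\sqrt\mu$ satisfies $M''<0<M'$ on $(\alpha_0,\infty)$.
\end{lemma}

\begin{proof}
The function $M$ is not linear. Let $M_N(\nu-a)^N$, with $N\geq2$, be its first non-zero Taylor term at $a$ beyond the linear one. Applying $\Re M(\nu)\geq M(\Re\nu)$ at $\nu=a+\epsilon e^{i\varphi}$ and sending $\epsilon\to0$ gives
\[
M_N\,(\cos N\varphi-\cos^N\varphi)\geq0\qquad\text{for all }\varphi .
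\]
For $N\geq3$ the bracket is negative at $\varphi=\pi/N$ and positive at $\varphi=2\pi/N$. Hence $N=2$ and $M_2<0$. Since $M$ is concave and tends to infinity, $M'>0$.
\end{proof}

The next statement needs no genericity assumption.

\begin{proposition}\label{nec}
Suppose that there are finitely many ghosts. Then $\alpha_0$ exists and equals $J(0)$, the non-strict forms of \textup{(I)} and \textup{(II)} hold, and $\mu'>0$ on $(\alpha_0,\infty)$. If $\alpha_0>-1$ is a simple zero, then \eqref{ridge} is strict. (Poles of $\mu$ on the line $a=\alpha_0$ are omitted from \eqref{ridge}.)
\end{proposition}

\begin{proof}
\emph{The leading root is real.} For $t\geq0$ we have $r_n(t)\geq0$ at large $n$. If $t\notin\mathcal E$, then (F2) shows that $\Theta_t$ has a positive constant term. So $J(t)$ is itself a root and $\Gamma(1+J(t))>0$. By continuity $\mu(J(t))=t$ for all $t\geq0$. Thus $J$ is injective on $[0,\infty)$ and tends to infinity, so it increases from $J(0)=\alpha_0$. Since $\Gamma(1+\nu)<0$ just below $\nu=-1$, we must have $\alpha_0\geq-1$.

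\emph{Complex $t$.} Fix $t=(p+iy)^2$ with $p\geq0$. The ellipse through $t$ meets the positive axis at $t(\xi)=p^2+O(1/n)$. By \eqref{basic}, \eqref{Theta} and (F1),
\begin{equation}\label{Jr}
J\big((p+iy)^2\big)\leq J(p^2)
\end{equation}
for $t\notin\mathcal E$, and hence for all $t$ by continuity. Sending $t\to-\infty$ gives $q\leq\alpha_0$. Taking $t=\mu(a+ib)$ with $a\geq\alpha_0$ gives $a\leq J(p^2)$, that is, $\mu(a)\leq p^2$. This is the non-strict form of \eqref{ridge}, and Lemma \ref{conc} gives $\mu'>0$.

\emph{Strictness.} Now let $\alpha_0>-1$ be simple. Then $a=J(p^2)$ is a simple root for every $p\geq0$. Recall that
\begin{equation}\label{gam}
\frac1{|\Gamma(1+a+ib)|}>\frac1{\Gamma(1+a)}\qquad(a>-1,\ b\neq0).
\end{equation}
By (F2) and \eqref{gam}, no other root at $t=p^2$ has real part $a$. Therefore $r_n(t(\xi))\sim n^a/\Gamma(1+a)$ whenever $t(\xi)=p^2+O(1/n)$. Suppose that equality held in \eqref{ridge} at $a+ib$, and put $t=\mu(a+ib)$. Then $J(t)=a$ by \eqref{Jr}, and (F1) gives $\limsup n^{-a}|r_n(t)|\geq1/|\Gamma(1+a+ib)|$. This contradicts \eqref{basic} and \eqref{gam}.

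\emph{The backward peak.} For fixed $\tau\geq0$, \eqref{basic} gives $|r_n(-S-\tau)|\leq r_n(\tau)\leq Cn^{J(\tau)}$. If $\tau+\alpha_u>J(\tau)$, then $\tau+\alpha_u>\max(-1,q)$. In that case \eqref{Hbound} and \eqref{back} show that the left side is $n^{\tau+\alpha_u+o(1)}$, a contradiction. Setting $\tau=\mu(a)$ gives $a-\mu(a)\geq\alpha_u$.
\end{proof}

For a generic curve this proves that (I) and (II) are necessary. We assume them, together with genericity, in the rest of this section and in Appendices \ref{app:con}--\ref{app:top}.

\subsection{Low spins and the critical dimension}\label{sec:low}

Let $\alpha(t)$ be the inverse of $\mu$ on $[\alpha_0,\infty)$, and put $\phi(k)=\alpha(k^2)$. Since $\alpha_0$ is simple, $\phi$ is analytic near the real axis and $\alpha'(0)>0$. By Lemma \ref{conc}, $\phi''>0$, so $\phi'$ increases from $0$ to $\infty$ on $[0,\infty)$.

Suppose that a root $a+ib$ at $t=(p+iy)^2$ has $a\geq\phi(p)$. Then $p=\Re\sqrt{\mu(a+ib)}\geq\sqrt{\mu(a)}\geq p$, so (I) forces $b=0$, $a=\phi(p)$ and $y=0$. By compactness and $\phi''>0$ we conclude that, for bounded $p\geq0$ and $y$,
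\begin{equation}\label{gap}
J\big((p+iy)^2\big)\leq\phi(p)-cy^2 .
\end{equation}
Moreover, for small $y$ the root $\phi(p+iy)$ exceeds all the others in real part by a fixed amount.

Now let $j=O(\sqrt{nL})$. We claim that for every $\epsilon>0$
\begin{equation}\label{low}
B_{n,j}=F_{n,j}+\delta_{j0}I_{0,0}H_{n,0}+\sum_{1\leq k<\omega}\Big(\!-\frac2S\Big)^kI_{j,k}H_{n,k}+O\big(n^{\max(q,\alpha_u)-\omega+\epsilon}\big),
\end{equation}
where
\begin{equation}\label{F}
F_{n,j}\asymp n^{\alpha_0-\omega}L^{-\omega},\qquad
I_{j,k}=\int_{-1}^1dx\,\frac{(1-x^2)^{\omega-1}G_j(x)}{(1-x)^k}.
\end{equation}
For $1\leq k<\omega$, the Rodrigues formula and $j$ integrations by parts give
\begin{equation}\label{I}
I_{j,k}=2^{2\omega-k-1}\,\frac{\Gamma(\omega)\Gamma(\omega-k)\Gamma(j+k)}{\Gamma(k)\Gamma(j+2\omega-k)}\asymp(j+1)^{2k-2\omega}.
\end{equation}

To derive \eqref{low}, split \eqref{B} at $t=-T$ for a large fixed $T$, and let $F_{n,j}$ be the part with $-T\leq t\leq0$. There we put $t=-y^2/L$ and use Laplace's formula
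\[
G_j(\cos\theta)=\big\langle(\cos\theta+iv_1\sin\theta)^j\big\rangle ,
\]
where $v$ is averaged over the unit sphere in $\mathbb R^{D-2}$. Along any subsequence with $2j/\sqrt{SL}\to b$, we have
\[
G_j\to\langle e^{ibyv_1}\rangle,\qquad n^{-\alpha_0}r_n\to\frac{e^{-\alpha'(0)y^2}}{\Gamma(1+\alpha_0)} .
\]
The bounds $|G_j|\leq1$ and \eqref{gap} justify dominated convergence. So $(nL)^\omega n^{-\alpha_0}F_{n,j}$ tends to a positive multiple of
\[
\int d^{D-2}y\;e^{iby_1-\alpha'(0)|y|^2}>0 ,
\]
which proves the estimate for $F_{n,j}$.

For $t\leq-T$ we use $r_n=V_n+H_n$. By Lemma \ref{mid} and \eqref{back}, $V_n$ contributes $O(n^{\alpha_u-\omega+\epsilon})$. The measure is at most $Cn^{-\omega}|t|^{\omega-1}dt$, so by \eqref{Hbound} the terms of $H_n$ with $k\geq\omega$ contribute $O(n^{q-\omega+\epsilon}L)$ in total. Each term with $k<\omega$ can be integrated over the whole physical region at a cost $O(n^{q-\omega+\epsilon})$. Since $\epsilon$ is arbitrary, \eqref{low} follows.

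Conditions (I) and (II) give $\alpha_0>\max(q,\alpha_u)$, so the error in \eqref{low} is $o(F_{n,j})$ for small $\epsilon$. If the rightmost pole is real, then \eqref{stir}, its derivatives and \eqref{H01} give
\begin{equation}\label{Has}
H_{n,0}\sim\frac{\rho\,n^q}{\Gamma(1+q)},\qquad
H_{n,1}\sim\frac{\kappa\,n^qL^\rho}{(\rho-1)!\,\Gamma(1+q)} .
\end{equation}
If the rightmost poles are complex, then $n^{-q}H_{n,0}$ approaches a non-constant sinusoid in $L$ with mean zero.

\paragraph{Ghosts for $D>D_*$.} In the first case of \eqref{Dstar} we have $\omega>\alpha_0-q$, so $B_{n,0}=I_{0,0}H_{n,0}+o(n^q)$. This is negative for infinitely many $n$. In the second case $\omega-1>\alpha_0-q$, so $B_{n,1}\sim-2I_{1,1}H_{n,1}/S$. This is negative for all large $n$. Hence (III) is necessary.

\paragraph{Positivity for $D<D_*$.} If $\omega<\alpha_0-q$, every term of \eqref{low} that involves $H_n$ is $o(F_{n,j})$, and $B_{n,j}>0$. Otherwise (III) implies that the rightmost pole is real with $\Gamma(1+q)>0$. For $j=0$ the term $I_{0,0}H_{n,0}$ is then positive and dominates the sum over $k$, which is $O(n^{q-1+\epsilon})$. For $j\geq1$ and $\omega-1<\alpha_0-q$, the sum over $k$ is $o(F_{n,j})$.

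There remains the case $j\geq1$ and $\omega-1\geq\alpha_0-q$, where (III) requires $\kappa<0$. The term $k=1$ is then present and positive by \eqref{I} and \eqref{Has}. Choose $\epsilon$ with $(1+2\omega)\epsilon<\alpha_0-q$. If $j+1\leq n^{1/2-\epsilon}$, the ratio of the $k$-th term to the first is
\[
O\big(n^\epsilon[(j+1)^2/n]^{k-1}\big)=o(1)\qquad(k\geq2).
\]
If $j+1>n^{1/2-\epsilon}$, every term of the sum is $O(n^{q-\omega+(1+2\omega)\epsilon})=o(F_{n,j})$. In all cases $B_{n,j}>0$ at large $n$.

\subsection{All spins}

Suppose that (I)--(III) hold, but that $B_{n,j}\leq0$ along a sequence with $n\to\infty$ and $0\leq j\leq n$. Passing to a subsequence, we may assume one of the following:
\begin{itemize}
\item[(a)] $j=O(\sqrt{nL})$;
\item[(b)] $j/\sqrt{nL}\to\infty$ and $j=O(\sqrt n\,L)$;
\item[(c)] $j/(\sqrt n\,L)\to\infty$ and $j/n\to0$;
\item[(d)] $j\geq cn$ and $n-j\to\infty$;
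\item[(e)] $n-j$ is constant.
\end{itemize}
Case (a) has just been excluded. In Appendix \ref{app} we show, using only (I) and (II), that $B_{n,j}$ is eventually positive in cases (b)--(e). This completes the proof of Theorem \ref{main}.

\section{Post-Regge spectrum}\label{sec:post}

For the spectrum \eqref{post} we have $\gamma=\delta+\kappa_1$, $q=-\delta$ and $\kappa=\kappa_h$. Sending $a\to\infty$ in the non-strict form of (II) shows that any model with finitely many ghosts obeys
\begin{equation}
3(\delta+\kappa_1)\leq1-\sigma+4m^2 .
\end{equation}
For $\sigma=1$ and $m=0$ this proves the bound $\delta+\kappa_1\leq0$ of \cite{BSVW} in every degree. Together with their condition $\delta>-1$ it gives $\kappa_1<1$, which covers the window $1<\kappa_1<3/2$ that was treated there only numerically. The full criterion involves the higher coefficients as well.

\subsection{The quadratic model}

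Let $h=2$ and $\kappa_2\neq0$. The largest real zero, when it exists, is
\begin{equation}
\alpha_0=X_0-\delta,\qquad X_0=\tfrac12\Big(\!-\kappa_1+\sqrt{\kappa_1^2-4\kappa_2}\Big).
\end{equation}
It is simple and lies to the right of the pole exactly when
\begin{equation}\label{quad}
\kappa_2<0,\qquad\text{or}\qquad\kappa_2>0\ \text{ and }\ \kappa_1<-2\sqrt{\kappa_2}.
\end{equation}
We now check that \eqref{quad} implies \eqref{ridge}. Put $X=a+\delta\geq X_0$ and $R=X^2+b^2$. Then $Z=\mu(a+ib)$ satisfies
\[
\mu(a)-\Re Z=\frac{\kappa_2b^2}{XR},\qquad\Im Z=b\Big(1-\frac{\kappa_2}R\Big).
\]
For $\kappa_2<0$ we have $\Re Z>\mu(a)$, which suffices. For $\kappa_2>0$ it suffices that $(\Im Z)^2>4\mu(a)(\mu(a)-\Re Z)$, or equivalently
\[
\frac{(R-\kappa_2)^2}{R}>\frac{4\kappa_2\,\mu(a)}{X}.
\]
Since $X>\sqrt{\kappa_2}$, the left side increases with $R$, and we need only check $R=X^2$. There the inequality follows from
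\[
(X^2-\kappa_2)^2-4\kappa_2X\mu(a)=(X-\sqrt{\kappa_2})^3(X+3\sqrt{\kappa_2})+4\kappa_2X(-\kappa_1-2\sqrt{\kappa_2})>0 .
\]
Finally, $a-\mu(a)=-\gamma-\kappa_2/X$ is monotonic, so its infimum is $\min(\alpha_0,-\gamma)$.

\emph{A generic quadratic model therefore has finitely many ghosts if and only if \eqref{quad} holds and}
\begin{equation}
\alpha_0>\max(-1,\alpha_u),\qquad\delta+\kappa_1<-\alpha_u,\qquad
D<\begin{cases}2+2X_0&\Gamma(1-\delta)<0,\\4+2X_0&\Gamma(1-\delta)>0,\ \kappa_2>0,\\\infty&\Gamma(1-\delta)>0,\ \kappa_2<0.\end{cases}
\end{equation}
In the massless type I case, $\alpha_u=2(\delta+\kappa_1)$.

As an example, take that case with $\delta=1/2$ and $\kappa_1=-1$, which satisfies the bounds of \cite{BSVW}. For $\kappa_2>1/4$ there are infinitely many ghosts in every dimension. For $\kappa_2=3/16$ we find $X_0=3/4$, so the number of ghosts is finite in $D=4,5$ and infinite in $D\geq6$.

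\subsection{Two-sided bounds}

Combining the high-level results with two low levels bounds all the coefficients at once.

\begin{theorem}\label{bdd}
Fix $h\geq2$ and $D\geq4$, and let $m=0$. Consider the curves of degree $h$ for which all zeros of $P$ have real part less than $1+\sigma$ and every level $n\geq1$ is ghost-free. The coefficients of $P$ and $Q$ are bounded on this set. In particular, $\delta,\kappa_1,\dots,\kappa_h$ in \eqref{post} obey two-sided bounds.
\end{theorem}

\begin{proof}
By Theorem \ref{nonlin} these curves are asymptotically linear. By Proposition \ref{nec}, $\mu$ and $\mu'$ are positive on $[1+\sigma,\infty)$, so $B_{n,j}\geq0$ for all $n\geq1$. Let $a_\beta+ib_\beta$ be the zeros of $P$. Then
\begin{equation}\label{r12}
r_1(0)=\sum_\beta(a_\beta+1)\geq0,\qquad
2r_2(0)=\sum_\beta\big[(a_\beta+1)(a_\beta+2)-b_\beta^2\big]\geq0 .
\end{equation}
Since $a_\beta<1+\sigma$, the first inequality bounds the $a_\beta$, and the second then bounds the $b_\beta$. Hence $P$ is bounded.

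Suppose that $\|Q\|\to\infty$ along a sequence. Passing to a subsequence, $P\to P_\infty$ and $Q/\|Q\|\to Q_\infty\neq0$. Because $Q$ is monic, $|Q_\infty|\leq h-2$. Because $Q>0$ on $[1+\sigma,\infty)$, the leading coefficient of $Q_\infty$ is positive. For $m=0$, the function $r_n$ of $x$ is determined by the roots of
\[
P(\nu)-\frac{x-1}2\,\frac{P(n+\sigma)}{Q(n+\sigma)}\,Q(\nu).
\]
This polynomial is unchanged by rescaling $Q$, and it converges whenever $Q_\infty(n+\sigma)\neq0$. So the limiting curve is ghost-free at all large $n$, which contradicts Theorem \ref{nonlin}.
\end{proof}

In the setting of \cite{BSVW}, namely $h=2$, $\sigma=1$ and $\delta>-1$, the hypothesis on the zeros of $P$ follows from the natural requirement $\mu(2)>0$. Indeed, positivity of the spin one state at level one gives $\mu'(2)\geq0$, so $\mu$ increases on $[2,\infty)$ and $J(0)=\alpha_0<2$. This proves the two-sided bound on $\kappa_2$ suggested there.

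The lower bound can be made explicit. If $\kappa_2<0$ and $\alpha_-$ is the second zero of $P$, then \eqref{r12} gives $\alpha_-\geq-2-\alpha_0$, and so
\begin{equation}
-\kappa_2=(\alpha_0-q)(q-\alpha_-)\leq\tfrac14(\alpha_0-\alpha_-)^2\leq(1+\alpha_0)^2<9 .
\end{equation}
This agrees with the scan of \cite{BSVW}, which found no unitary points with $\kappa_2\leq-10$.

\section{Discussion}\label{sec:disc}

We have established the following.
\begin{itemize}
\item An asymptotically non-linear spectrum has a ghost at every sufficiently high level.
\item A generic asymptotically linear model has finitely many ghosts exactly when (I)--(III) hold. This covers all spins, degrees, external masses and dimensions $D\geq4$.
\item For the quadratic model the conditions are elementary. They include $\kappa_2\leq\kappa_1^2/4$ and, for some signs of the parameters, a finite critical dimension.
\item For massless external states and bounded intercept, the unitary models of each degree form a bounded set.
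\end{itemize}

Equation \eqref{Theta} also bears on the Regge sum rules of \cite{HZ}. For an asymptotically linear curve with $h\geq2$ we have $J(t)\to q$ as $t\to-\infty$. By (F1), the residues at $t\notin\mathcal E$ then decay no faster than a fixed power of $n$, however negative $t$ is. The high moments of the discontinuity therefore diverge and the sum rules fail. This includes the curves $Q=\nu^{h-1}$, which were proposed as exceptions in \cite{BSVW}.

Several questions remain. Theorem \ref{main} does not decide the non-generic curves, for which we have only the necessary conditions of Proposition \ref{nec}. It also does not exclude ghosts at low levels, and we have not computed the level beyond which positivity sets in. Explicit constants in our estimates would turn the unitarity of any given generic model into a finite calculation. The upper bound on $\kappa_2$ in Theorem \ref{bdd} is likewise not explicit. It would also be interesting to learn which models with $h\geq3$ satisfy both (I)--(III) and the higher-point constraints of \cite{CRm}.

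\appendix

\section{Details of the large-spin estimates}\label{app}

\subsection{Proof of Lemma \ref{mid}}\label{app:mid}

First let $\Re x\geq0$. On the given region $\Re t\leq C$. Also $|t|=S[\sinh^2(\xi/2)+\sin^2(\theta/2)]$ and $\Im t=\frac S2\sinh\xi\sin\theta$, so $|\Im t|\leq C\sqrt{|t|}$. For large $T$ we can therefore write $\nu_0(t)=-a+ib$ with
\[
T/2\leq a\leq n/2+O(1),\qquad|b|\leq C\sqrt a ,
\]
where $C$ does not depend on $T$. The reflection formula and the bound $|\Gamma(a+ib)|\leq\Gamma(a)$ give
\[
|g_n(-a+ib)|\leq e^{\pi|b|}\int_0^1dy\,y^{a-1}(1-y)^{n-a}\leq e^{C\sqrt a}\,(a/n)^{a-1}.
\]
For $a\leq\sqrt n$ this is at most $e^{C\sqrt a}n^{-(a-1)/2}$, which is below $n^{-K}$ if $T$ is large. For $a\geq\sqrt n$ it is at most $e^{-c\sqrt n}$. The half $\Re x\leq0$ follows in the same way from \eqref{back}.

\subsection{Contour representation}\label{app:con}

Put $w=e^z$ and $\lambda=(D-3)/2$. We use the following formula \cite{CI,Wang}. For any $\xi>0$, the coefficient of $C_j^\lambda(x)$ in the polynomial $r_n$ is $j!/(\lambda)_j$ times
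\begin{equation}\label{con}
\tilde B_{n,j}=\oint_{|w|=e^\xi}\frac{dw}{2\pi i}\,w^{-j-1}\Phi_j(w)\,r_n,\qquad
\Phi_j=(1-w^{-2})\,{}_2F_1(j+1,1-\lambda;j+\lambda+1;w^{-2}).
\end{equation}
Thus $\tilde B_{n,j}$ has the same sign as $B_{n,j}$.

By Euler's integral,
\[
\Phi_j=(1-w^{-2})^\lambda\big\langle(1+\zeta)^{\lambda-1}\big\rangle,\qquad\zeta=\frac{1-Y}{w^2-1},
\]
where $Y\in[0,1]$ has density proportional to $Y^j(1-Y)^{\lambda-1}$. For $|w|>1$ we have $\Re\zeta>-1/2$, so $|(1+\zeta)^{\lambda-1}-1|\leq C(|\zeta|+|\zeta|^N)$ for any integer $N\geq\lambda$. The $k$-th moment of $1-Y$ is $O(j^{-k})$, and $|w^2-1|\geq2\xi$ when $|w|\geq e^\xi$. Therefore
\begin{equation}\label{ker}
\Phi_j(w)=(1-w^{-2})^\lambda\,[1+o(1)]\qquad\text{uniformly on }|w|\geq e^\xi,\text{ if }j\xi\to\infty .
\end{equation}

If $t(\xi)>T_0$, then $H_n$ is analytic and bounded on $|w|\geq e^\xi$, and it drops out of \eqref{con} for $j\geq1$. This will be so in cases (c)--(e).

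\subsection{Case (b)}

Define $p$ by $L\phi'(p)=2j/\sqrt S$. Then $p$ is bounded and $p\sqrt L\to\infty$. Take $z=2(p+iy)/\sqrt S$ in \eqref{con}, so that $j\xi=Lp\,\phi'(p)\to\infty$. We fix a large $T$ and measure all contributions in units of $e^{-j\xi}n^{-(\lambda+1)/2}$.

On the arc $|t|\leq T$ we have $t=(p+iy)^2+O(1/n)$. By \eqref{ker}, its contribution is a positive constant times
\[
\int dy\,[1+o(1)]\,(p+iy)^\lambda\,e^{-iL\phi'(p)y}\,r_n .
\]
Put $y=v/\sqrt L$ and divide by $p^\lambda L^{-1/2}n^{\phi(p)}$. Along a subsequence on which $p$ converges, the integrand tends to $e^{-\phi''(p)v^2/2}/\Gamma(1+\phi(p))$. By \eqref{gap} it is dominated by $C(1+|v|)^\lambda e^{-cv^2}$. So this arc contributes a positive amount of at least $cL^{-(\lambda+1)/2}n^{\phi(p)}$.

On the rest of the contour we write $r_n=V_n+H_n$. Where $|u|\geq T$, the term $V_n$ is negligible by Lemma \ref{mid}. Where $|u|\leq T$ we have $\Re u\leq p^2+o(1)$, so by \eqref{back} it contributes $O(n^{p^2+\alpha_u+\epsilon})$. This is negligible because (II) gives $\phi(p)-p^2\geq\alpha_u+c$.

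The function $w^{-j-1}\Phi_jH_n$ is analytic and $O(w^{-2})$ in the region $|w|\geq e^\xi$, $|t|\geq T$. We may therefore trade its integral for one over the part of the circle $|t|=T$ on which $|w|\geq e^\xi$. This path has length $O(n^{-1/2})$ in $w$, and on it $|w^{-j}|\leq e^{-j\xi}$ and $\Phi_j=O(n^{-\lambda/2})$. Its contribution is $O(n^{q+\epsilon})$, which is negligible because $q<\alpha_0\leq\phi(p)$. Hence $\tilde B_{n,j}>0$ at large $n$.

\subsection{Case (c)}

From here on we use
\begin{equation}
\Delta=-\gamma-\alpha_u>0,\qquad U(z)=z+W(z),\qquad W(z)=\sum_{k\geq1}\frac{e^{-2kz}}{k(4k^2-1)} .
\end{equation}
The positivity of $\Delta$ is the limit $a\to\infty$ of (II). Summing the series gives $U'(z)=\sinh z\,\log\coth(z/2)$.

Let $\ell(z)=\log(2+1/|z|)$. Keep only the terms of $W$ with $k\leq\max(1,1/|z|)$ in the sum of non-negative terms $W(\xi)-\Re W(z)$. This gives
\begin{equation}\label{loss}
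U(\xi)-\Re U(z)\geq c\,\theta^2\ell(z)\qquad(0<\xi\leq1,\ |\theta|\leq\pi/2).
\end{equation}

\paragraph{The exponent.} Consider the region $K_0/\sqrt n\leq\xi\leq2$, $|\theta|\leq2$, with $K_0$ a large constant. There $|t|\asymp n|z|^2$, and the distance $d_t$ from $t$ to $[-S,0]$ is at least $cn\xi|z|$. For any $\nu=t+O(1)$, comparing the sum with an integral gives
\begin{equation}\label{psi}
\frac{g_n'(\nu)}{g_n(\nu)}=\sum_{k=1}^n\frac1{\nu+k}=\int_0^S\frac{dy}{t+y}+O(1/d_t)=2\log\coth\frac z2+O(1/d_t).
\end{equation}
Let $\Psi(z)=\log V_n$. Since $\nu_0'(t)=1+O(t^{-2})$ and $t'(z)=\frac S2\sinh z$, we obtain
\begin{equation}\label{Psi}
\Psi'(z)=SU'(z)+O\Big(\frac1\xi+\frac{\ell(z)}{n|z|^3}\Big).
\end{equation}
In particular $\Psi'(\xi)\asymp n\xi\,\ell(\xi)$ for $K_0/\sqrt n\leq\xi\leq1$. So we can choose $\xi$ with $\Psi'(\xi)=j$, and in case (c) this choice has $\xi\to0$, $n\xi^2\to\infty$ and $j\xi\to\infty$.

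Cauchy's estimate on discs of radius $\xi/2$, applied to \eqref{Psi}, now gives
\begin{equation}\label{second}
\Psi''(z)=SU''(z)+o\big(n\,\ell(z)\big)
\end{equation}
uniformly on $z=\xi+i\theta$ with $|\theta|\leq\pi/2$.

\paragraph{The forward half.} Set $\Sigma=S\,\ell(\xi)$ and $\theta=y/\sqrt\Sigma$, and note that $\xi\sqrt\Sigma\to\infty$. For $|\theta|\leq\xi$ we have $U''(z)=\ell(\xi)[1+o(1)]$. So at fixed $y$
\[
e^{-ij\theta}\,\frac{V_n(t(z))}{V_n(t(\xi))}\to e^{-y^2/2}.
\]
To dominate the integrand, integrate \eqref{second} twice in $\theta$. The first derivative of $\Psi-SU$ at $\xi$ is real, and $\ell(\xi+is)\leq\ell(z)+\log|\theta/s|$ for $|s|\leq|\theta|$. Hence $\Re(\Psi-SU)$ changes by only $o(n\theta^2\ell(z))$ between $\xi$ and $z$. With \eqref{loss} this gives
\[
\frac{|V_n(t(z))|}{V_n(t(\xi))}\leq e^{-cn\theta^2\ell(z)}\leq Ce^{-c|y|}.
\]
For $|\theta|\geq\xi$ the last step uses $|\theta|\,\ell(z)\geq c\,\xi\,\ell(\xi)$. By \eqref{ker}, the ratio $\Phi_j(w)/\Phi_j(e^\xi)$ tends to $1$ at fixed $y$ and is bounded by $C(1+|y|)^\lambda$.

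\paragraph{The backward half.} The map $w\to-w$ exchanges $t$ and $u$ and preserves $\Phi_j$. We use it to fold the other half of the circle onto $|\theta|\leq\pi/2$. By \eqref{back}, $|V_n(u)|=|g_n(\tilde\nu)|$, where $\nu_0(t)-\tilde\nu=\Delta+o(1)$ uniformly. Integrating \eqref{psi} from $\tilde\nu$ to $\nu_0(t)$ gives
\[
\left|\frac{V_n(u)}{V_n(t)}\right|\leq2\,|\tanh(z/2)|^{\Delta}\leq2
\]
at large $n$. This ratio tends to zero at fixed $y$. By dominated convergence,
\begin{equation}
\tilde B_{n,j}\sim\frac{e^{-j\xi}\,\Phi_j(e^\xi)\,V_n(t(\xi))}{\sqrt{2\pi\Sigma}}>0 .
\end{equation}

\subsection{Cases (d) and (e)}\label{app:top}

Fix $\xi_1>0$ and let $|w|\geq e^{\xi_1}$. We can write
\[
\nu_0(t)+k=\frac{Sw}4\,(1-2x_kw^{-1}+w^{-2}),\qquad x_k=1-\frac{2(k-\gamma)}S+O(n^{-2}).
\]
Let $f(y)=\log(1-2yw^{-1}+w^{-2})$. Its Chebyshev expansion gives $\frac12\int_{-1}^1f\,dy=W(z)$. The midpoint rule then gives
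\[
\sum_{k=1}^nf(x_k)=SW(z)-\big(\tfrac12-\gamma\big)f(1)-\big(\tfrac12+\alpha_u\big)f(-1)+O(1/n).
\]
Therefore
\begin{equation}
V_n=\frac{(S/4)^n}{n!}\,w^n\,e^{SW(z)+E_n(w)},
\end{equation}
where $E_n$ is analytic on $|w|\geq e^{\xi_1}$, including infinity, and converges there uniformly to
\begin{equation}
E(w)=(2\gamma-1)\log(1-w^{-1})-(2\alpha_u+1)\log(1+w^{-1}).
\end{equation}
Note that $E(w)-E(-w)=2\Delta\log\frac{w+1}{w-1}$ is positive for $w>1$.

In case (d), choose $\xi$ so that $S[1-U'(\xi)]=n-j$. Since $U'$ increases from $0$ to $1$, this is possible, and $\xi$ stays above some $\xi_1>0$. Also $\Sigma=SU''(\xi)\asymp ne^{-2\xi}\asymp n-j$ tends to infinity. Folding the contour shows that $\tilde B_{n,j}$ is a positive multiple of
\[
\int_{-\pi/2}^{\pi/2}d\theta\;e^{i(n-j)\theta+S[W(z)-W(\xi)]}\,\Phi_j(w)\Big[e^{E_n(w)}+(-1)^{n-j}e^{E_n(-w)}\Big].
\]
We may assume that $n-j$ has fixed parity. The square bracket, multiplied by $w$ if $n-j$ is odd, converges uniformly on $|w|\geq e^{\xi_1}$. Its limit is analytic there and strictly positive on the positive axis, with the value $2$ or $4\Delta$ at infinity.

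Put $\theta=y/\sqrt\Sigma$. Since $SW'''=O(\Sigma)$, the first exponential tends to $e^{-y^2/2}$. Its modulus is at most $\exp(-\frac23Se^{-2\xi}\sin^2\theta)\leq e^{-cy^2}$. By \eqref{ker} and dominated convergence, the integral is positive at large $n$.

In case (e), $\tilde B_{n,j}$ is a positive multiple of the coefficient of $w^{-(n-j)}$ in $\Phi_je^{E_n}e^{SW}$. The Taylor coefficients of $\Phi_je^{E_n}$ in $1/w$ converge to those of
\[
(1-w^{-2})^\lambda e^{E(w)}=1+2\Delta\,w^{-1}+\dots
\]
The function $e^{SW}$ is even in $w$, and its coefficient of $w^{-2k}$ is asymptotic to $(n/3)^k/k!$. The required coefficient is thus asymptotic to $(n/3)^k/k!$ if $n-j=2k$, and to $2\Delta\,(n/3)^k/k!$ if $n-j=2k+1$. Both are positive.

\end{document}
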